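\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{asn}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Self-intersection local time for a superprocess over a stochastic flow: the exact range of dimensions}
\author{Claude}
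\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the dimensions in which the generalized self-intersection local time of a superprocess over a stochastic flow exists in $L^2$. Heuser constructed it for $d\le3$ and asked whether a renormalization of Rosen's type is possible for $d>3$. For every nontrivial flow, Heuser's and Rosen's renormalizations are shown to converge at the origin exactly when $d\le4$, and away from the origin exactly when $d\le7$. In dimension five, where Rosen's renormalization succeeds without a flow, convergence is restored by an explicit stochastic integral against the flow noise. For $d\ge6$ no counterterm affine in the superprocess suffices at the origin, even if it depends on the flow. A mixed Gaussian limit theorem is obtained for every $d\ge5$.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60J68, 60J55; secondary 60G57, 60F05.

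\noindent\emph{Key words.} Superprocess, stochastic flow, self-intersection local time, renormalization.

\section{Introduction}

Dynkin (1988) constructed the self-intersection local time (SILT) of super-Brownian motion in dimensions $d\le7$, over sets of times that avoid the diagonal. Once the diagonal is included, a renormalization is needed for $d\ge4$, and two are classical. Adler and Lewin (1991) subtract a quadratic functional of the process and obtain a Tanaka-like formula for what remains. Rosen (1992) subtracts a linear functional. He obtains convergence for $d=4,5$, and limit theorems where the renormalization breaks down. Mytnik and Villa (2007) extended the first method to stable branching.

All of this work concerns particles that move independently. In the superprocess over a stochastic flow (SSF) of Skoulakis and Adler (2001), the particles are also carried by a common noise $W$. The conditional law given $W$ was studied by Xiong (2004) and by Lee, Mueller and Xiong (2009), and the ordinary local time of a related model by Dawson, Vaillancourt and Wang (2019). Heuser (2012) introduced the generalized SILT (GSILT) of the SSF, which measures the pairs of particles separated by a vector $u$. He proved that for $d\le3$ its Adler--Lewin renormalization converges in $L^2$, uniformly in $u$, and left open whether a renormalization such as Rosen's exists for $d>3$. We know of no later result on the SILT of this model.

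The present paper answers the question in every dimension. For $d=4$ both renormalizations converge, uniformly in $u$, and the Tanaka-like formula holds. For $u\ne0$ no renormalization is needed up to $d=7$ (Theorem \ref{existence}). At $u=0$ and $d=5$, the answer differs from the one for super-Brownian motion: any nontrivial flow makes both renormalizations diverge. The divergence is an explicit stochastic integral against $W$, and subtracting it yields a GSILT in dimension five. The same integral governs the fluctuations for all $d\ge5$ (Theorem \ref{clt}). Finally, none of the thresholds $4$, $5$ and $7$ can be raised by a better choice of affine counterterm (Theorem \ref{sharp}).

The reason for the loss of a dimension is the following. Two close relatives, observed at times $s<t$, are displaced relative to each other by a multiple of $W_t-W_s$. This displacement is shared by the whole population, so branching does not average it out. Integration over the time of the common ancestor leaves a functional of $W$ that scales like the Brownian SILT in dimension $d-2$. Theorem \ref{clt} is thus an analogue of the theorems of Yor (1985) and Calais and Yor (1987) for Brownian motion in dimensions three and higher.

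The proofs use Dynkin's diagrams, the It\^o formula of Adler and Lewin and, as in Heuser (2012), Gaussian bounds for the joint motion of several particles. The main new ingredients are a local law of large numbers given the flow (Lemma \ref{key}) and the lower bounds of Appendix \ref{appF}.

\section{Preliminary definitions}

Let $b$ and $c$ be $C_b^2$ functions on $\R^d$ with values in the $d\times d$ and $d\times m$ matrices, respectively. Set $\beta=bb^\top$ and $a=\beta+cc^\top$. A particle moves according to
\begin{equation}\label{sde}
dY_t=b(Y_t)\,dB_t+c(Y_t)\,dW_t,
\end{equation}
where $B$ and $W$ are independent Brownian motions. Different particles use the same $W$ and independent copies of $B$. The motion of $n$ particles has generator $L^{(n)}=\frac12\tr(a^{(n)}\nabla^2)$, where $a^{(n)}$ has blocks $\delta_{ij}\beta(x_i)+c(x_i)c(x_j)^\top$. Its semigroup and transition density are denoted by $Q_t^{(n)}$ and $q_t^{(n)}$, without the superscript if $n=1$.

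The SSF $\mu$ is the continuous process of finite measures, unique in law, such that for $\phi\in C_b^2$,
\[
Z_t(\phi)=\mu_t(\phi)-\mu_0(\phi)-\int_0^t\mu_s(L\phi)\,ds
\]
is a martingale with bracket $\int_0^t(\mu_s(\phi^2)+|\mu_s(c^\top\nabla\phi)|^2)\,ds$ [Skoulakis and Adler (2001), Theorem 2.2.1]. By martingale representation, on an enlarged space if necessary,
\begin{equation}\label{mp}
Z_t(\phi)=M_t(\phi)+\int_0^t\mu_s(c^\top\nabla\phi)\cdot dW_s;
\end{equation}
cf.\ Lee, Mueller and Xiong (2009), Lemma 2.4. Here $W$ is an $(\cF_t)$-Brownian motion, and $M$ is a martingale measure orthogonal to $W$ with $\la M(\phi)\ra_t=\int_0^t\mu_s(\phi^2)\,ds$. The total mass is a Feller diffusion, so all its moments are bounded on compact time intervals.

\begin{asn}\label{ell}
The matrix $\beta$ is uniformly elliptic.
\end{asn}

\begin{asn}
The measure $\mu_0$ is nonzero, with compact support and a bounded density.
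\end{asn}

Assumption \ref{ell} is equivalent to uniform ellipticity of $L^{(2)}$, as is seen by testing $a^{(2)}(x,x)$ on vectors $(v,-v)$. Heuser assumes ellipticity of $L$, but uses that of every $L^{(n)}$ from his Lemma 3.2 on. Remark \ref{degenerate} shows that ellipticity of $L$ alone does not suffice, even for $d=3$.

Fix $T,\lambda>0$. Constants $C$ may depend on $T,\lambda,b,c,\mu_0$ and the dimensions, and may change from line to line. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$ and $\E^W$ for expectation given $W$, and set
\[
\la F,\nu\nu'\ra=\iint F(x,y)\,\nu(dx)\,\nu'(dy),\qquad \nu_t=\int_0^t\mu_s\,ds.
\]
The centered Gaussian density with covariance $A$ is $p[A]$, and $p_h=p[hI]$. The symbol $g_h$ stands for a function of the form $Cp_{Ch}$. Thus $g_h*g_s\le g_{h+s}$ and $|x|g_h(x)\le h^{1/2}g_h(x)$.

\section{Some preparatory lemmata}

This section collects the kernel and moment estimates. The longer proofs are in the appendices. The first lemma applies to each $q^{(n)}$.

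\begin{lemma}\label{heat}
Let $q$ be the transition density of $\frac12\tr(A\nabla^2)$, where $A\in C_b^2$ is uniformly elliptic. For $h>0$ in a bounded interval and all $y,w,z,v$,
\begin{itemize}
\item[(i)] $q_h(y,w)\ge C^{-1}p_{h/C}(y-w)$, and $|\nabla_y^i\nabla_w^jq_h(y,w)|\le h^{-(i+j)/2}g_h(y-w)$ for $i\le2$, $j\le1$;
\item[(ii)] $|\nabla_y^iq_h(y,w)-(\nabla^ip[hA(z)])(y-w)|\le h^{-i/2}(h^{1/2}+|y-z|)\,g_h(y-w)$ for $i\le1$;
\item[(iii)] $|q_h(y+v,w+v)-q_h(y,w)|\le|v|\,g_h(y-w)$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix \ref{appA}.
\end{proof}

Let $P_{r,t}(z,\cdot)$ be the conditional law, given $W$, of the solution of \eqref{sde} at time $t$ when $Y_r=z$. It depends only on the increments of $W$ in $[r,t]$.

A \emph{forest} $\mathfrak f$ on $n$ labeled leaves is a partition of the leaves, with a binary tree on each block. The two children of a branch point are unordered, and each tree starts from a root with one child. A \emph{cherry} is a pair of leaves with the same parent. Give leaf $i$ the time $t_i$ and every root the time $0$. Integrate the positions of the roots against $\mu_0$, use the kernel $P$ along each edge, and integrate the branch times against Lebesgue measure, subject to times increasing along edges. The resulting integral of a function $F$ of the leaf positions is denoted by $I_{\mathfrak f}(F)$. The next lemma is the conditional form of the diagram formula of Dynkin (1988).

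\begin{lemma}\label{forest}
For bounded measurable $F(x_1,\dots,x_n)$, which may also depend on $W$,
\[
\E^W\la F,\mu_{t_1}\cdots\mu_{t_n}\ra=\sum_{\mathfrak f}I_{\mathfrak f}(F).
\]
This does not require Assumption \ref{ell}.
\end{lemma}

\begin{proof}
By a monotone class argument it suffices to take $F\in C_b^2$ deterministic, and to compare the expectations of the two sides under each measure with density $\exp(\int\vartheta\cdot dW-\frac12\int|\vartheta|^2dt)$, where $\vartheta$ is a deterministic step function. Under such a measure $W$ has drift $\vartheta$, while $M$ remains a martingale measure. Hence, both in \eqref{sde} and in \eqref{mp}, each particle gains the drift $c\vartheta$.

Let $\tilde\E$ and $\tilde Q^{(n)}_{s,t}$ be the new expectation and transition operators. These operators preserve $C_b^2$, because $b,c\in C_b^2$. It\^o's formula shows that $\la F,\mu_t^n\ra$ has drift
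\begin{equation}\label{drift}
\la\tilde L^{(n)}_tF,\mu_t^n\ra+\sum_{i<j}\la\Phi_{ij}F,\mu_t^{n-1}\ra,
\end{equation}
where $\Phi_{ij}$ identifies the variables $x_i$ and $x_j$. This is immediate for tensor products, and extends to $C_b^2$ by bounded, locally uniform approximation of $F$ and two derivatives. Therefore
\[
\tilde\E[\la F,\mu_t^n\ra\mid\cF_s]=\la\tilde Q^{(n)}_{s,t}F,\mu_s^n\ra+\sum_{i<j}\int_s^t\tilde\E[\la\Phi_{ij}\tilde Q^{(n)}_{r,t}F,\mu_r^{n-1}\ra\mid\cF_s]\,dr.
\]
Iterating backward from the largest $t_i$ produces each forest with its branch times exactly once.
\end{proof}

For bounded $F(x,y)$ define
\[
\cC_{s,t}(F)=\int_0^{s\wedge t}dr\int\mu_r(dz)\,\la F,P_{r,s}(z,\cdot)P_{r,t}(z,\cdot)\ra.
\]

\begin{coro}\label{cherry}
If a factor $\la F,\mu_s\mu_t\ra$ in a conditional moment is replaced by $\cC_{s,t}(F)$, the forests that remain are those in which its two leaves form a cherry. If it is replaced by $\la F,\mu_s\mu_t\ra-\cC_{s,t}(F)$, exactly those forests are deleted.
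\end{coro}

\begin{proof}
Apply Lemma \ref{forest} with a single leaf at time $r$. Its test function attaches a cherry to that leaf, and $dr$ is the integration over the new branch time.
\end{proof}

For a function $\eta$ on $\R^d$ that depends on $W$, let $\|\eta\|_*=\big\|\sup|\eta|+\mathrm{Lip}(\eta)\big\|_4$.

\begin{lemma}\label{shift}
For $r\le t\le T$, $\ \|\mu_t(\eta)-\mu_r(\eta)\|_2\le C(t-r)^{1/2}\|\eta\|_*$.
\end{lemma}

\begin{proof}
By Lemma \ref{forest},
\[
\E^W|\mu_t(\eta)-\mu_r(P_{r,t}\eta)|^2=\int_r^t\mu_0P_{0,s}(|P_{s,t}\eta|^2)\,ds\le C(t-r)\sup|\eta|^2.
\]
Also $|P_{r,t}\eta(z)-\eta(z)|\le\mathrm{Lip}(\eta)\int|y-z|P_{r,t}(z,dy)$. The last integral is independent of $\cF_r$ and has $L^4$ norm at most $C(t-r)^{1/2}$. The inequalities of H\"older and Minkowski finish the proof.
\end{proof}

The singularities below are measured by the decreasing functions
\[
\psi_k(h)=\int_0^1x^{k-1}(h+x)^{-d/2}\,dx.
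\]
As $h\to0$, $\psi_k(h)$ is of order $1$, $\log(1/h)$ or $h^{k-d/2}$ according as $d<2k$, $d=2k$ or $d>2k$.

\begin{lemma}\label{moments}
Put $\nu_t^0=\mu_t$ and $\nu_t^1=\nu_t$. For $j\in\{0,1\}$, $t\le T$, $u\in\R^d$ and $h>0$ in a bounded interval, let $H(y)=\int p_h(x-y-u)\,\nu_t^j(dx)$ and $\bar h=h+|u|^2$. Then
\begin{align}
\E\,\mu_t(H^2)&\le C\psi_{j+1}(h)\psi_{j+1}(\bar h),\label{three}\\
\E[\mu_t(H)^2]&\le C\psi_{j+1}(\bar h)^2+C\psi_{j+2}(h)\psi_{j+1}(\bar h).\label{four}
\end{align}
Label the variables $x,y$ of the two factors in \eqref{four} by $1,2$ and $1',2'$. The forests in which neither $\{1,2\}$ nor $\{1',2'\}$ is a cherry contribute at most the second term of \eqref{four}. If $j=1$ and $d\ge5$, those in which both are cherries, with branch times before $t-\tau$, contribute at most $C\tau^{4-d}$.
\end{lemma}

\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\section{Existence of generalized self-intersection local time}

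For $0<\eps\le1$ and $u\in\R^d$, the approximate GSILT is
\[
\gamma_\eps(u,T)=\int_0^Tdt\int_0^tds\iint p_\eps(x-y-u)\,\mu_s(dx)\,\mu_t(dy).
\]
Define, with $p_0=\delta_0$ when $\eps=0$,
\begin{gather*}
K_h^{\eps,u}(x,y)=\int q_h(y,w)\,p_\eps(x-w-u)\,dw,\qquad G_\eps^u=\int_0^\infty e^{-\lambda h}K_h^{\eps,u}\,dh,\\
\Theta_\eps^u=\int_0^\infty e^{-\lambda\rho}Q_\rho^{(2)}G_\eps^u\,d\rho,\qquad\kappa_\eps^u(z)=\Theta_\eps^u(z,z).
\end{gather*}
Thus $G_0^u(x,y)$ is the resolvent density of $L$ from $y$ to $x-u$. Heuser writes this kernel as a function of $x-y$, which it is for constant coefficients. We keep both variables because $L$ need not commute with translations. The renormalizations of Adler--Lewin--Heuser type and of Rosen type are
\[
\cL_\eps(u,T)=\gamma_\eps(u,T)-\int_0^T\la G_\eps^u,\mu_t^2\ra\,dt,\qquad
\cR_\eps(u,T)=\gamma_\eps(u,T)-\int_0^T\mu_t(\kappa_\eps^u)\,dt.
\]

\subsection{Two It\^o formulae}

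For a kernel $K(x,y)$, let $\Gamma K=c(x)^\top\nabla_xK+c(y)^\top\nabla_yK$ and
\begin{align*}
V_t(K)&=\la c(y)^\top\nabla_yK,\nu_t\mu_t\ra,\\
\cT(K)&=\lambda\int_0^T\la K,\nu_t\mu_t\ra\,dt-\la K,\nu_T\mu_T\ra+\int_0^T\!\!\int\nu_t(K(\cdot,y))\,M(dt,dy),\\
\cU(K)&=\la K,\mu_0^2\ra-\la K,\mu_T^2\ra+\lambda\int_0^T\la K,\mu_t^2\ra\,dt\\
&\quad+\int_0^T\!\!\int\mu_t\big(K(z,\cdot)+K(\cdot,z)\big)\,M(dt,dz)+\int_0^T\la\Gamma K,\mu_t^2\ra\cdot dW_t.
\end{align*}

\begin{lemma}\label{ito}
For $\eps>0$,
\[
\cL_\eps(u,T)=\cT(G_\eps^u)+\int_0^TV_t(G_\eps^u)\cdot dW_t,\qquad\cR_\eps(u,T)=\cL_\eps(u,T)+\cU(\Theta_\eps^u).
\]
\end{lemma}

\begin{proof}
By the Schauder estimates, $G=G_\eps^u$ is $C_b^2$ in $y$, uniformly in $x$, and $(\lambda-L_y)G=p_\eps(x-y-u)$. Apply \eqref{mp} on $[s,T]$ to the $\cF_s$-measurable test function $y\mapsto\mu_s(G(\cdot,y))$. Integration in $s$ and the stochastic Fubini theorem give the first identity. Since $G$ is bounded and Lipschitz, $\Theta=\Theta_\eps^u$ lies in $C_b^2$ and $(\lambda-L^{(2)})\Theta=G$. The second identity is It\^o's formula for $\la\Theta,\mu_t^2\ra$, whose drift is $\la L^{(2)}\Theta,\mu_t^2\ra+\mu_t(\kappa_\eps^u)$ as in \eqref{drift}.
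\end{proof}

\subsection{Existence}

The most singular term in Lemma \ref{ito} is $V_t$. Its leading part comes from pairs with a recent common ancestor, with the coefficients frozen at the position of that ancestor. Suppressing $\eps$ and $u$ on the left, put
\begin{align*}
\zeta(h,\sigma,\rho;z,w)&=c(z)^\top\big(\nabla p[\eps I+ha(z)+(\sigma+2\rho)\beta(z)]\big)(u+c(z)w),\\
\xi_{t,h}(z)&=\iint_{0<r<s<t}\zeta(h,t-s,s-r;z,W_t-W_s)\,dr\,ds,\qquad
\xi_t=\int_0^\infty e^{-\lambda h}\xi_{t,h}\,dh.
\end{align*}
The \emph{flow counterterm} is
\[
S_\eps(u,T)=\int_0^T\mu_t(\xi_t)\cdot dW_t.
\]
It is linear in $\mu$, and vanishes when $c\equiv0$. The next lemma gains a power of $h$ over the bound $Ch^{(3-d)/2}$, which holds for each of its two terms separately.

\begin{lemma}\label{key}
Let $d\ge5$. Uniformly in $0<h\le1$, $0\le\eps\le1$, $t\le T$ and $u\in\R^d$,
\[
\|V_t(K_h^{\eps,u})-\mu_t(\xi_{t,h})\|_2\le Ch^{(3-d)/2+1/14}.
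\]
\end{lemma}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

\begin{theorem}\label{existence}
The following limits exist in $L^2$ as $\eps\to0$.
\begin{itemize}
\item[(i)] If $d\le4$, then $\cL_\eps(u,T)$ and $\cR_\eps(u,T)$ converge uniformly in $u\in\R^d$. The limit of the first is
\begin{equation}\label{tanaka}
\cL(u,T)=\lambda\int_0^T\la G_0^u,\nu_t\mu_t\ra\,dt-\la G_0^u,\nu_T\mu_T\ra+\int_0^T\!\!\int\nu_t(G_0^u(\cdot,y))\,Z(dt,dy),
\end{equation}
where the last integral is read through \eqref{mp}. For $d=4$, the variables
\[
\gamma_\eps(0,T)-\log(1/\eps)\int_0^T\mu_t(\kappa)\,dt,\qquad
\kappa=\frac1{4\pi^2}\int_0^1\frac{d\theta}{\sqrt{\det(\theta a+2(1-\theta)\beta)}},
\]
also converge.
\item[(ii)] If $d=5$, then $\cL_\eps(u,T)-S_\eps(u,T)$ and $\cR_\eps(u,T)-S_\eps(u,T)$ converge uniformly in $u\in\R^d$.
\item[(iii)] If $d\le7$ and $\delta>0$, then $\gamma_\eps(u,T)$, $\cL_\eps(u,T)$ and $\cR_\eps(u,T)$ converge uniformly in $|u|\ge\delta$, and \eqref{tanaka} holds.
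\end{itemize}
\end{theorem}

\begin{proof}
See Appendix \ref{appD}.
\end{proof}

\subsection{Nonexistence}

Set $n_\eps=\sqrt{\log(1/\eps)}$ if $d=5$, and $n_\eps=\eps^{(5-d)/2}$ if $d\ge6$.

\begin{theorem}\label{clt}
Let $d\ge5$, let $\Sigma$ be the bounded kernel \eqref{Sigma}, and put $\cV_T=\int_0^T\la\Sigma,\mu_t^2\ra\,dt$. Then $\cL_\eps(0,T)/n_\eps$ and $\cR_\eps(0,T)/n_\eps$ converge stably in law to $\sqrt{\cV_T}\,\mathcal N$, where $\mathcal N$ is a standard normal variable independent of $(\mu,W)$. Moreover,
\begin{equation}\label{twosided}
C^{-1}\int_0^T\mu_t(|c|^2)^2\,dt\le\cV_T\le C\int_0^T\mu_t(|c|^2)^2\,dt.
\end{equation}
In particular, if $c\not\equiv0$, neither $\cL_\eps(0,T)$ nor $\cR_\eps(0,T)$ is tight as $\eps\to0$.
\end{theorem}

\begin{proof}
See Appendix \ref{appE}.
\end{proof}

It remains to rule out other counterterms. Let $\cA$ be the closure in $L^2$ of the variables
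\begin{equation}\label{affine}
k_0+\int_0^T\mu_t(k(t,\cdot))\,dt,
\end{equation}
with $k_0$ and $k$ bounded, measurable and deterministic. Let $\cA^W$ be the closure when $k_0$ and $k$ may depend on the whole path of $W$. Rosen's counterterm belongs to $\cA$. The flow counterterm belongs to $\cA^W$: on each interval of a fine partition, approximate its integrand by the average over the preceding interval, and then truncate the increments of $W$. Distances below are taken in $L^2$.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] If $d\ge5$ and $c\not\equiv0$, then $C^{-1}n_\eps\le\dist(\gamma_\eps(0,T),\cA)\le Cn_\eps$ for small $\eps$.
\item[(ii)] If $u=0$ and $d\ge6$, or if $u\ne0$ and $d\ge8$, then $\dist(\gamma_\eps(u,T),\cA^W)\to\infty$. In the second case $\|\cL_\eps(u,T)\|_2\to\infty$ as well.
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix \ref{appF}.
\end{proof}

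The three theorems together give the exact range.

\begin{coro}
Suppose that $c\not\equiv0$. Each of $\cL_\eps(u,T)$ and $\cR_\eps(u,T)$ converges in $L^2$ if and only if either $d\le4$, or $u\ne0$ and $d\le7$.
\end{coro}

\begin{remark}\label{degenerate}
Take $d=m=3$, $b\equiv0$ and $c=I$, so that $L=\frac12\Delta$ but Assumption \ref{ell} fails. By Lemma \ref{forest}, $\E^W\cL_\eps(0,T)$ is the sum of a uniformly bounded variable, a constant, and
\[
\mu_0(1)\iint_{0<s<t<T}s\,p_\eps(W_t-W_s)\,ds\,dt.
\]
Put $A=\eps+t-s$ and $A'=\eps+t'-s'$, and let $\omega$ be the length of $[s,t]\cap[s',t']$. The covariance of $p_\eps(W_t-W_s)$ and $p_\eps(W_{t'}-W_{s'})$ is
\[
(2\pi)^{-3}\big[(AA'-\omega^2)^{-3/2}-(AA')^{-3/2}\big]\ge C^{-1}\omega^2(AA')^{-5/2}.
\]
For $\eps=0$ and $s<s'<t<t'$, the right side is homogeneous of degree $-3$ in the three gaps, so its integral diverges. Hence $\|\cL_\eps(0,T)\|_2\to\infty$.
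\end{remark}

\appendix

\section{Proof of Lemma \ref{heat}}\label{appA}

The lower bound in (i), and the upper bounds with $ij=0$, are Theorem 1.2 of Menozzi, Pesce and Zhang (2021), applied with zero drift and diffusion coefficient $A^{1/2}\in C_b^2$. The mixed derivatives follow from the Chapman--Kolmogorov equation at time $h/2$.

For (ii), Duhamel's formula gives
\[
q_h(y,w)-p[hA(w)](y-w)=\frac12\int_0^hds\int q_s(y,x)\tr\big[(A(x)-A(w))\nabla^2p[(h-s)A(w)](x-w)\big]dx.
\]
The trace is at most $(h-s)^{-1/2}g_{h-s}(x-w)$ in absolute value. By (i), $\nabla_y^i$ of the right side is bounded by
\[
g_h(y-w)\int_0^hs^{-i/2}(h-s)^{-1/2}\,ds\le h^{(1-i)/2}g_h(y-w).
\]
Replacing $A(w)$ by $A(z)$ in the Gaussian term costs $h^{-i/2}|w-z|g_h(y-w)$. Since $|w-z|\le|w-y|+|y-z|$, (ii) follows.

For (iii), note that $q_h^v(y,w)=q_h(y+v,w+v)$ is the density for $A(\cdot+v)$. Hence
\[
q_h^v(y,w)-q_h(y,w)=\frac12\int_0^hds\int q_s^v(y,x)\tr\big[(A(x+v)-A(x))\nabla_x^2q_{h-s}(x,w)\big]dx.
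\]
Both $A(\cdot+v)-A$ and its gradient are bounded by $C|v|$. For $s\le h/2$ the inner integral is at most $|v|h^{-1}g_h(y-w)$. For $s>h/2$, one integration by parts bounds it by $|v|h^{-1/2}(h-s)^{-1/2}g_h(y-w)$. Integration in $s$ gives (iii). \qed

\section{Proof of Lemma \ref{moments}}\label{appB}

\emph{Reduction to Brownian trees.} Expand the moments by Lemma \ref{forest}. In \eqref{three} there are three leaves $1,1',2$, and we set $2'=2$. After taking expectations, the lines alive between two consecutive vertex times move according to some $q^{(n)}$ with $n\le4$. By Lemma \ref{heat}(i), at the cost of a constant factor, they may be replaced by independent Brownian motions with a fixed variance parameter $\iota\ge1$. We also replace $p_h$ by $Cp_{\iota h}$.

Next join the components of a forest into one tree, started from the origin at time $-2$, with the new branch times ranging over disjoint subintervals of $[-1,-1/2]$. The positions of its lines at time $0$ have a Gaussian density that is uniformly bounded below on the support of the corresponding power of $\mu_0$. So the forest is dominated by a constant multiple of this tree.

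Call $\{1,2\}$ and $\{1',2'\}$ the \emph{pairs}. With four leaves, the joining can be done without turning a pair into a cherry. Indeed, if some component has at least two leaves, attach the others to it one at a time. Otherwise begin by joining $1$ to $1'$.

\emph{The spatial integral.} The depth of a vertex is $t$ minus its time. Leaves $2$ and $2'$ have depth zero. The depths of $1$ and $1'$ are zero if $j=0$, and are integrated if $j=1$. Consider the paths from $1$ to $2$ and from $1'$ to $2'$. Let $\omega$ be the length of their common part, and write their lengths as $\alpha+\omega-h$ and $\alpha'+\omega-h$. The spatial integral is the density at $(u,u)$ of a centered Gaussian vector with covariance
\begin{equation}\label{cov}
\iota\begin{pmatrix}\alpha+\omega&\pm\omega\\ \pm\omega&\alpha'+\omega\end{pmatrix}\otimes I.
\end{equation}
Suppose that $\alpha\le\alpha'$, the other case being symmetric. Given the first component, the second has covariance at least $\iota\alpha'I$. Since $p_s(u)\le C(s+|u|^2)^{-d/2}$, the density is at most
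\begin{equation}\label{weight}
C(\bar h+\theta)^{-d/2}(h+\ell)^{-d/2}.
\end{equation}
Here $\theta$ is the smaller of the depths of the last common ancestors of the two pairs, and $\ell=\alpha+\alpha'-2h$ is the total length of the edges that lie in exactly one of the paths.

\emph{The time integrals.} Suppose that, after a linear change of variables with Jacobian one, the time variables consist of $\theta$, of $j$ variables in $[0,\theta]$, and of $k$ variables in $[0,\ell]$. Bounding $\ell$ below by the largest of these $k$ variables, we see that the integral of \eqref{weight} is at most $C\psi_{j+1}(\bar h)\psi_k(h)$. We exhibit such variables, writing $l_1$ and $l_{1'}$ for the lengths of the edges that end at $1$ and $1'$. Both are at most $\ell$.

With three leaves, let $\tau_1<\tau_2$ be the depths of the branch points.
\begin{itemize}
\item If the cherry is $\{1,1'\}$, then $\theta=\tau_2$. For $j=0$ use $\tau_1\le\ell$. For $j=1$ use $\tau_1\le\theta$ and $l_1,l_{1'}\le\ell$.
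\item If the cherry is $\{1,2\}$, then $\theta=\tau_1$. Use $\tau_2-\tau_1\le\ell$, and for $j=1$ also $l_1\le\theta$ and $l_{1'}\le\ell$. The cherry $\{1',2\}$ is symmetric.
\end{itemize}
In each case $k=j+1$, which proves \eqref{three}.

Now take four leaves, and suppose that neither pair is a cherry.
\begin{itemize}
\item If there is one cherry, the depths are $\tau_1<\tau_2<\tau_3$, and $\theta=\tau_2$. Put $x=\tau_3-\tau_2$.
\item If there are two cherries, $\theta$ is the depth of the first branch point. Let $x$ be the depth of the parent of leaf $2$, and $\tau_1$ that of the remaining branch point.
\end{itemize}
In both cases $x\le\ell$ and $\tau_1\le\theta$. For $j=0$ we also have $\tau_1\le\ell$, and use $(\theta,\tau_1,x)$. For $j=1$ we use $(\theta,\tau_1,x,l_1,l_{1'})$. Thus $k=j+2$, which gives the second term of \eqref{four}.

Finally, if a pair is a cherry, the two paths share no edge. The last common ancestors of the pairs are distinct branch points, of depths $\tau_1$ and $\tau_2$, say. The spatial integral is at most $C(\bar h+\tau_1)^{-d/2}(\bar h+\tau_2)^{-d/2}$, and the leaf depths contribute at most $(\tau_1\tau_2)^j$. This gives the first term of \eqref{four}. Restricting to $\tau_1,\tau_2>\tau$ gives the last assertion. \qed

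\section{Proof of Lemma \ref{key}}\label{appC}

Differentiation of the Gaussian density shows that the function $\zeta=\zeta(h,\sigma,\rho;\cdot,W_t-W_{t-\sigma})$ satisfies
\begin{equation}\label{zeta}
\sup|\zeta|\le Cx^{-(d+1)/2},\qquad\|\zeta\|_*\le Cx^{-(d+1)/2},\qquad x=\eps+h+\sigma+\rho.
\end{equation}
Indeed, its Lipschitz constant is at most $Cx^{-(d+1)/2}(1+x^{-1/2}|W_t-W_{t-\sigma}|)$.

Both terms in the lemma are obtained from their values at $\eps=0$ by convolution with $p_\eps$ in $u$. We may therefore take $\eps=0$. Put $F(x,y)=c(y)^\top\nabla_yq_h(y,x-u)$, so that $|F|\le h^{-1/2}g_h(x-y-u)$, and let $\tau=h^{6/7}$.

By Corollary \ref{cherry}, the second moment of $V_t(K_h^{0,u})-\int_0^t\cC_{s,t}(F)\,ds$ is a sum over the forests in which neither pair is a cherry. For $d\ge5$ we have $\psi_2(h)\le Ch^{2-d/2}$ and $\psi_3(h)\le Ch^{(5-d)/2}$. Hence Lemma \ref{moments} gives
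\begin{equation}\label{step1}
\Big\|V_t(K_h^{0,u})-\int_0^t\cC_{s,t}(F)\,ds\Big\|_2\le Ch^{-1/2}(\psi_3(h)\psi_2(h))^{1/2}\le Ch^{(3-d)/2+1/4}.
\end{equation}
It remains to compare the integrals of $\mu_r(\phi_{r,s})$ and $\mu_t(\zeta_{r,s})$ over $0<r<s<t$, where
\[
\phi_{r,s}(z)=\la F,P_{r,s}(z,\cdot)P_{r,t}(z,\cdot)\ra,\qquad\zeta_{r,s}(z)=\zeta(h,t-s,s-r;z,W_t-W_s).
\]

On the region $r<t-\tau$ we estimate the two integrals separately. By Corollary \ref{cherry} and the last assertion of Lemma \ref{moments}, the first has $L^2$ norm at most $Ch^{-1/2}\tau^{2-d/2}$. By \eqref{zeta}, the second has norm at most $C\tau^{(3-d)/2}$. Both bounds are at most
\begin{equation}\label{step2}
Ch^{(3-d)/2}(h/\tau)^{1/2}=Ch^{(3-d)/2+1/14}.
\end{equation}

Now let $r\ge t-\tau$. Let $Y$ and $Y'$ solve \eqref{sde} from $(r,z)$, with the same $W$ and independent copies of $B$. Let $\bar Y$ and $\bar Y'$ be driven by the same noises, with the constant coefficients $b(z)$ and $c(z)$. Set $f_z(v)=c(z)^\top(\nabla p[ha(z)])(u+v)$. Given $W$, the vector $\bar Y'_t-\bar Y_s$ is Gaussian with mean $c(z)(W_t-W_s)$ and covariance $(t+s-2r)\beta(z)$. Therefore
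\[
\phi_{r,s}(z)=\E^WF(Y_s,Y'_t),\qquad\zeta_{r,s}(z)=\E^Wf_z(\bar Y'_t-\bar Y_s).
\]
The It\^o isometry gives $\|Y'_t-z\|_2\le C\tau^{1/2}$ and $\|Y_s-\bar Y_s\|_2+\|Y'_t-\bar Y'_t\|_2\le C\tau$. Moreover $\mathrm{Lip}(f_z)\le Ch^{-(d+2)/2}$, and by Lemma \ref{heat}(ii),
\[
|F(x,y)-f_z(y-x)|\le Ch^{-(d+1)/2}(h^{1/2}+|y-z|).
\]
It follows that $\sup_z\|\phi_{r,s}(z)-\zeta_{r,s}(z)\|_2\le C\tau h^{-(d+2)/2}$. These functions are independent of $\cF_r$, so $\|\mu_r(\phi_{r,s}-\zeta_{r,s})\|_2$ obeys the same bound. By Lemma \ref{shift} and \eqref{zeta},
\[
\|(\mu_t-\mu_r)(\zeta_{r,s})\|_2\le C\tau^{1/2}h^{-(d+1)/2}\le C\tau h^{-(d+2)/2}.
\]
The region $t-\tau\le r<s<t$ thus contributes at most $C\tau^3h^{-(d+2)/2}=Ch^{(3-d)/2+1/14}$. With \eqref{step1} and \eqref{step2}, this proves the lemma. \qed

\section{Proof of Theorem \ref{existence}}\label{appD}

Write $K_h=K_h^{\eps,u}$ and $K_{\rho,h}=Q_\rho^{(2)}K_h$. By Fubini's theorem, the terms of Lemma \ref{ito} are integrals of $\cT(K_h)$ and $\int_0^TV_t(K_h)\cdot dW_t$ against $e^{-\lambda h}dh$, and of $\cU(K_{\rho,h})$ against $e^{-\lambda(\rho+h)}d\rho\,dh$.

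Fix $h,\rho>0$. The functions $q_h(y,w)$ and $\nabla_yq_h(y,w)$ are Lipschitz in $w$, uniformly in $y$. So $K_h$, $\nabla_yK_h$, $K_{\rho,h}$ and $\nabla K_{\rho,h}$ converge as $\eps\to0$, uniformly in $x,y,u$. The same is true of $\xi_{t,h}$, uniformly in $t,z,u$ and $W$. Each of the integrands above, and $\int_0^T\mu_t(\xi_{t,h})\cdot dW_t$, therefore converges in $L^2$ uniformly in $u$. It suffices to bound their norms by integrable functions that do not depend on $\eps$ or $u$.

Large times cause no difficulty. By the semigroup property, $|K_h|+|\nabla_yK_h|\le C$ for $h>1$, and $|K_{\rho,h}|+|\nabla K_{\rho,h}|\le C(1+\rho^{-1/2})$ for $\rho+h>1$. Also $|\xi_{t,h}|\le C$ for $h>1$.

\emph{Convergence of $\cL_\eps$.} Let $h\le1$, $s=h+\eps$ and $\bar s=s+|u|^2$. Then $|K_h|+h^{1/2}|\nabla_yK_h|\le g_s(x-y-u)$. Lemma \ref{moments} with $j=1$ gives
\begin{align}
\|\cT(K_h)\|_2&\le C(\psi_2(s)\psi_2(\bar s))^{1/2},\label{Tbound}\\
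\|V_t(K_h)\|_2&\le Ch^{-1/2}\big[\psi_2(\bar s)+(\psi_3(s)\psi_2(\bar s))^{1/2}\big].\label{Vbound}
\end{align}
For all $u$, the right sides are at most $C\psi_2(h)$ and $Ch^{-1/2}\psi_2(h)$. The first is integrable for $d\le5$, and the second for $d\le4$. For $d=5$, after $S_\eps$ is subtracted, Lemma \ref{key} replaces the second by $Ch^{-13/14}$. For $d\le7$ and $|u|\ge\delta$, both right sides are at most $C_\delta h^{-3/4}$. This proves every assertion about convergence of $\cL_\eps$ and $\cL_\eps-S_\eps$.

The bounds \eqref{Tbound} and \eqref{Vbound} were obtained from the absolute values of the kernels, and they hold at $\eps=0$. So in cases (i) and (iii) each term of \eqref{tanaka} is well defined, and their sum is the limit.

\emph{Convergence of $\cR_\eps$.} Let $\rho+h\le1$, $s=\rho+h+\eps$ and $\bar s=s+|u|^2$. We have
\begin{equation}\label{Krh}
K_{\rho,h}(x,y)=\iiint q_\rho^{(2)}((x,y),(x',y'))\,q_h(y',w)\,p_\eps(x'-w-u)\,dx'\,dy'\,dw.
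\end{equation}
Translating all five variables by the same vector leaves the last factor unchanged. Lemma \ref{heat}(i) and (iii) therefore give
\[
|K_{\rho,h}|+|(\nabla_x+\nabla_y)K_{\rho,h}|+\rho^{1/2}|\nabla_xK_{\rho,h}|\le g_s(x-y-u).
\]
Since $\Gamma=c(y)^\top(\nabla_x+\nabla_y)+(c(x)-c(y))^\top\nabla_x$, and $c$ is bounded and Lipschitz,
\[
|\Gamma K_{\rho,h}|\le\big(1+\rho^{-1/2}(\bar s\wedge1)^{1/2}\big)\,g_s(x-y-u).
\]
By Lemma \ref{moments} with $j=0$,
\[
\|\cU(K_{\rho,h})\|_2\le C(\psi_1(s)\psi_1(\bar s))^{1/2}+C\rho^{-1/2}(\bar s\wedge1)^{1/2}\big[\psi_1(\bar s)+(\psi_2(s)\psi_1(\bar s))^{1/2}\big].
\]
Put $D=d\vee5$, so that $\psi_k(x)\le C(x\wedge1)^{k-D/2}$ for $k=1,2$. As $\rho\le s\le2(\bar s\wedge1)$, the last display is at most $C\rho^{-1/2}s^{(3-D)/2}$ for all $u$, and at most $C_\delta\rho^{-1/2}s^{1-D/4}$ for $|u|\ge\delta$. These bounds decrease in $\eps$. At $\eps=0$ they are integrable over $\rho+h\le1$ for $d\le5$ and for $d\le9$, respectively. This proves the assertions about $\cR_\eps$ and $\cR_\eps-S_\eps$. We also record that, for every $d\ge5$,
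\begin{equation}\label{Ubound}
\|\cU(\Theta_\eps^0)\|_2\le C\int_0^1(x+\eps)^{2-d/2}dx,\qquad
\|\cU(\Theta_\eps^u)\|_2\le C_u\int_0^1(x+\eps)^{(6-d)/4}dx\quad(u\ne0).
\end{equation}

\emph{The counterterm.} If $|u|\ge\delta$, then $K_{\rho,h}(z,z)\le C_\delta$. So $\kappa_\eps^u$ converges uniformly, and the convergence of $\gamma_\eps$ in (iii) follows from that of $\cR_\eps$.

Finally let $d=4$ and $u=0$. In \eqref{Krh} take $x=y=z$, and freeze both kernels at $z$ by Lemma \ref{heat}(ii). Under the frozen two-particle kernel, $x'-y'$ has covariance $2\rho\beta(z)$. Thus, for $\rho+h\le1$,
\[
e^{-\lambda(\rho+h)}K_{\rho,h}(z,z)=p[\eps I+ha(z)+2\rho\beta(z)](0)+O\big((\rho+h)^{-3/2}\big),
\]
uniformly in $\eps$ and $z$. The error converges pointwise and has an integrable bound. With $A_\theta=\theta a(z)+2(1-\theta)\beta(z)$, the integral of the main term is
\[
\frac1{4\pi^2}\int_0^1d\theta\int_0^{1/\eps}\frac{x\,dx}{\sqrt{\det(I+xA_\theta)}}.
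\]
Its integrand is $x^{-1}(\det A_\theta)^{-1/2}+O(x^{-2})$ for large $x$. Hence $\kappa_\eps^0-\kappa\log(1/\eps)$ converges boundedly and pointwise, which completes (i). \qed

\section{Proof of Theorem \ref{clt}}\label{appE}

Throughout, $u=0$ and $\eps$ is small.

\emph{Reduction to the flow counterterm.} By \eqref{Tbound} and \eqref{Ubound},
\[
\|\cT(G_\eps^0)\|_2+\|\cU(\Theta_\eps^0)\|_2\le C\int_0^1(x+\eps)^{2-d/2}dx=o(n_\eps).
\]
We claim that $\sup_t\|V_t(G_\eps^0)-\mu_t(\xi_t)\|_2=o(n_\eps)$. For $d=5$ this is immediate from Lemma \ref{key}. For $d\ge6$, fix $\eta\in(0,1)$. By \eqref{Vbound} and \eqref{zeta}, the scales $h\le\eta\eps$ contribute at most $C\eta^{1/2}n_\eps$. By Lemma \ref{key}, the others contribute at most $C(\eta\eps)^{(5-d)/2+1/14}=o(n_\eps)$. Letting $\eta\to0$ proves the claim. So $\cL_\eps$ and $\cR_\eps$ differ from $S_\eps$ by $o(n_\eps)$ in $L^2$.

\emph{Localization in time.} Put $\Lambda=\log(1/\eps)$, $\tau=\Lambda^{-3}$ and
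\[
\chi_{\eps,\sigma}(z,w)=\int_0^\infty\!\!\int_0^\infty\zeta(h,\sigma,\rho;z,w)\,dh\,d\rho,\qquad
\tilde\xi_t(z)=\int_0^\tau\chi_{\eps,\sigma}(z,W_t-W_{t-\sigma})\,d\sigma.
\]
Let $U_t=\mu_{t-\tau}(\tilde\xi_t)$ for $t\ge\tau$ and $U_t=0$ otherwise, and let $X_t^\eps=\int_0^tU_s\cdot dW_s$.

For $t\ge\tau$, the integrals defining $\xi_t$ and $\tilde\xi_t$ both cover the region $h+\sigma+\rho<\tau$, where they differ only by the factor $e^{-\lambda h}$. By \eqref{zeta},
\[
\sup|\xi_t-\tilde\xi_t|\le C\int_0^\tau x^3(\eps+x)^{-(d+1)/2}dx+C\int_0^T(\sigma\vee\tau)^{(3-d)/2}d\sigma=o(n_\eps).
\]
Again by \eqref{zeta}, each of $\sup|\xi_t|$, $\sup|\tilde\xi_t|$ and $\|\tilde\xi_t\|_*$ is at most
\begin{equation}\label{crude}
C\int_0^T(\eps+\sigma)^{(3-d)/2}d\sigma\le C\Lambda^{1/2}n_\eps.
\end{equation}
So discarding the times $t<\tau$ costs $O(\tau^{1/2}\Lambda^{1/2}n_\eps)=o(n_\eps)$. By Lemma \ref{shift}, so does replacing $\mu_t$ by $\mu_{t-\tau}$. We conclude that
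\begin{equation}\label{reduce}
\|\cL_\eps(0,T)-X_T^\eps\|_2+\|\cR_\eps(0,T)-X_T^\eps\|_2=o(n_\eps).
\end{equation}

\emph{The covariance.} Let $\Sigma_\eps(z,z')=\E[\tilde\xi_t(z)\cdot\tilde\xi_t(z')]$. This is the integral over $[0,\tau]^2$ of
\[
R_\eps(\sigma,\sigma')=\E[\chi_{\eps,\sigma}(z,W_\sigma)\cdot\chi_{\eps,\sigma'}(z',W_{\sigma'})],
\]
a formula that makes sense for all $\eps\ge0$. The function $\chi_{\eps,\sigma}(z,\cdot)$ is odd, with Lipschitz constant at most $C|c(z)|^2(\eps+\sigma)^{1-d/2}$. For $\sigma<\sigma'$, subtracting $\chi_{\eps,\sigma'}(z',W_{\sigma'}-W_\sigma)$ from the second factor does not change the expectation. Therefore
\begin{equation}\label{Rbound}
|R_\eps(\sigma,\sigma')|\le C|c(z)|^2|c(z')|^2(\sigma\wedge\sigma')(\eps+\sigma)^{1-d/2}(\eps+\sigma')^{1-d/2}.
\end{equation}
Brownian scaling gives $R_{k\eps}(k\sigma,k\sigma')=k^{3-d}R_\eps(\sigma,\sigma')$. We claim that $n_\eps^{-2}\Sigma_\eps$ converges, boundedly and pointwise, to
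\begin{equation}\label{Sigma}
\Sigma(z,z')=\begin{cases}\displaystyle\int_0^1[R_0(\theta,1)+R_0(1,\theta)]\,d\theta,&d=5,\\[10pt]
\displaystyle\int_0^\infty\!\!\int_0^\infty R_1(\sigma,\sigma')\,d\sigma\,d\sigma',&d\ge6.\end{cases}
\end{equation}
For $d\ge6$, $n_\eps^{-2}\Sigma_\eps$ is the integral of $R_1$ over $[0,\tau/\eps]^2$, and $R_1$ is integrable by \eqref{Rbound}. For $d=5$, scaling gives
\[
\Sigma_\eps=\int_{\eps/\tau}^\infty f(x)\,\frac{dx}x,\qquad f(x)=\int_0^1[R_x(\theta,1)+R_x(1,\theta)]\,d\theta.
\]
The integrand of $f$ is bounded by $C\theta^{-1/2}(1+x)^{-3/2}$. So $f$ is continuous at $0$ and $|f(x)|\le C(1+x)^{-3/2}$. Since $\log(\tau/\eps)\sim\Lambda$, the claim follows. The upper bound in \eqref{twosided} is also a consequence of \eqref{Rbound}.

\emph{Nondegeneracy.} The Gaussian vector
\[
\Xi_t=-n_\eps^{-1}\int_{t-\tau}^t(\eps+t-s)^{2-d/2}\,dW_s
\]
satisfies $\|\Xi_t\|_4\le C$. With $A=\eps I+(h+\sigma)a+2\rho\beta$ and all coefficients evaluated at $z$,
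\[
-\E\,\mathrm{div}_w\chi_{\eps,\sigma}(z,W_\sigma)=\int_0^\infty\!\!\int_0^\infty\tr(c^\top A^{-1}c)\,p[A](0)\,dh\,d\rho\ge C^{-1}|c(z)|^2(\eps+\sigma)^{1-d/2}.
\]
Gaussian integration by parts, and the inequality $\int_0^\sigma(\eps+s)^{2-d/2}ds\ge\sigma(\eps+\sigma)^{2-d/2}$, now give
\begin{equation}\label{test}
\E[\Xi_t\cdot\tilde\xi_t(z)]\ge\frac{|c(z)|^2}{Cn_\eps}\int_0^\tau\sigma(\eps+\sigma)^{3-d}\,d\sigma\ge C^{-1}n_\eps|c(z)|^2.
\end{equation}
By the Cauchy--Schwarz inequality, $\la\Sigma_\eps,\nu^2\ra\ge C^{-1}n_\eps^2\,\nu(|c|^2)^2$ for every finite measure $\nu$. This gives the lower bound in \eqref{twosided}. If $c\not\equiv0$, then $\E\mu_t(|c|^2)>0$ for $t>0$ by Lemma \ref{heat}(i), so $\cV_T>0$ with positive probability.

\emph{The limit.} Since $\tilde\xi_t$ is centered and independent of $\cF_{t-\tau}$, both $U_t$ and $|U_t|^2-\la\Sigma_\eps,\mu_{t-\tau}^2\ra$ have conditional mean zero given $\cF_{t-\tau}$. The values of either process at times more than $\tau$ apart are therefore orthogonal. Using $\E|U_t|^2\le Cn_\eps^2$ and \eqref{crude}, we obtain
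\[
\E\Big|\int_0^tU_s\,ds\Big|^2\le C\tau n_\eps^2,\qquad
\E\Big|\int_\tau^t\big(|U_s|^2-\la\Sigma_\eps,\mu_{s-\tau}^2\ra\big)ds\Big|^2\le C\tau\Lambda^2n_\eps^4=o(n_\eps^4).
\]
The second estimate shows that $\la X^\eps/n_\eps\ra_t\to\cV_t$ in probability.

Let $N$ be a bounded martingale. Then $d\la N,W\ra_s=\eta_s\,ds$ with $\eta\in L^2(ds\,d\mathbb P)$, and $\la X^\eps/n_\eps,N\ra_t=n_\eps^{-1}\int_0^tU_s\cdot\eta_s\,ds$. If $\eta$ is a bounded step process, this integral tends to zero in $L^1$ by the first estimate. The same then holds for every $\eta$, because $U/n_\eps$ is bounded in $L^2(ds\,d\mathbb P)$.

We now apply the following theorem of Jacod (1997); see also Jacod and Shiryaev (2003), Theorem IX.7.3. Consider continuous square integrable martingales, started at zero, on one filtered space. Suppose that at each time their brackets converge in probability to a continuous process, and their covariations with each bounded martingale converge in probability to zero. Then they converge stably to a process that, given $\cF_\infty$, is a centered Gaussian martingale with the limiting bracket. Together with \eqref{reduce}, this proves the theorem. \qed

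\section{Proof of Theorem \ref{sharp}}\label{appF}

\emph{Proof of (i).} The upper bound follows from \eqref{reduce}, since $\gamma_\eps-\cR_\eps\in\cA$. For the lower bound it suffices to show that $\dist(X_T^\eps,\cA)\ge C^{-1}n_\eps$. The measure $dt\,\E\mu_t(dx)$ is absolutely continuous, so we may restrict \eqref{affine} to smooth, compactly supported $k$. Put $\phi_t=\int_t^TQ_{s-t}k(s,\cdot)\,ds$. By \eqref{mp}, the variable \eqref{affine} equals
\[
k_0+\mu_0(\phi_0)+\int_0^T\!\!\int\phi_t(z)\,M(dt,dz)+\int_0^T\mu_t(c^\top\nabla\phi_t)\cdot dW_t.
\]
Its distance $\Delta$ from $X_T^\eps$ thus satisfies
\begin{equation}\label{Delta}
\Delta^2\ge\int_0^T\E\mu_t(\phi_t^2)\,dt+\int_0^T\E|U_t-\mu_t(c^\top\nabla\phi_t)|^2\,dt.
\end{equation}

We use Bismut's integration by parts in the variable $B$ alone. Let $Y$ solve \eqref{sde} from $z$, let $J_t=\nabla_zY_t$, and let $c_l$ be the $l$th column of $c$. The Malliavin derivative with respect to $B$ is $D_sY_t=J_tJ_s^{-1}b(Y_s)$ for $s\le t$. Since $b,c\in C_b^2$, the variables $Y_t-z$, $J_t$, $J_t^{-1}$ and their first Malliavin derivatives have all moments bounded, uniformly in $z$ and $t\le T$ [Nualart (2006), Sections 2.2 and 2.3]. For $t\in[T/2,T]$ and $\phi\in C_b^1$,
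\[
c_l(Y_t)\cdot\nabla\phi(Y_t)=\int_0^tD_s[\phi(Y_t)]\cdot v_s^l\,ds,\qquad v_s^l=t^{-1}b(Y_s)^{-1}J_s\,J_t^{-1}c_l(Y_t).
\]
The process $v^l$ is an adapted matrix process applied to the vector $J_t^{-1}c_l(Y_t)$. By the product rule, its Skorohod integral $H_l$ against $B$ satisfies $\|H_l\|_4\le C$. As $\Xi_t$ depends only on $W$, Lemma \ref{forest} and duality give
\[
\big|\E[\Xi_t\cdot\mu_t(c^\top\nabla\phi)]\big|=\Big|\int\mu_0(dz)\,\E[\phi(Y_t)\,\Xi_t\cdot H]\Big|\le C(\E\mu_t(\phi^2))^{1/2}.
\]
With \eqref{Delta}, this yields $\int_{T/2}^T\E[\Xi_t\cdot U_t]\,dt\le C\Delta$. On the other hand, by \eqref{test} and Lemma \ref{heat}(i),
\[
\E[\Xi_t\cdot U_t]\ge C^{-1}n_\eps\,\E\mu_{t-\tau}(|c|^2)\ge C^{-1}n_\eps,\qquad T/2\le t\le T.
\]
Hence $\Delta\ge C^{-1}n_\eps$.

\emph{Proof of (ii).} Let $N(ds,dx)=ds\,\mu_s(dx)$ on $[0,T]\times\R^d$. Then $\gamma_\eps(u,T)=\frac12\la F,N^2\ra$, with the symmetric nonnegative kernel
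\[
F((s,x),(t,y))=p_\eps(x-y-u)1_{s<t}+p_\eps(y-x-u)1_{t<s}.
\]
Put $\Pi_{r,z}(ds,dx)=1_{r<s<T}\,ds\,P_{r,s}(z,dx)$ and $\bar N=\int\mu_0(dz)\,\Pi_{0,z}$. The variable
\[
\gamma^\circ=\gamma_\eps(u,T)-\frac12\int N(dr,dz)\la F,\Pi_{r,z}^2\ra
\]
has the same distance from $\cA^W$ as $\gamma_\eps(u,T)$. Let $\mathbf P^W$ be the conditional path measure of one particle, with initial measure $\mu_0$, and set
\[
m_t(Y)=\Big\la F,\Big(\bar N+\int_0^t\Pi_{r,Y_r}\,dr\Big)\Pi_{t,Y_t}\Big\ra.
\]

Expand $\E^W(\gamma^\circ)^2$ by Corollary \ref{cherry}. Each forest in which neither pair is a cherry occurs with coefficient $1/4$. The forest without branch points gives $\frac14\la F,\bar N^2\ra^2$. If there is exactly one cherry, there are four symmetric choices for it, of which we take $\{2,2'\}$. Each of the leaves $1$ and $1'$ then either has its own root or branches off the ancestral line of that cherry. These alternatives are the terms of $m_t^2$, where $t$ is the branch time of the cherry. Hence
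\[
\E^W(\gamma^\circ)^2=\tfrac14\la F,\bar N^2\ra^2+\int_0^T\mathbf P^W(m_t^2)\,dt+\mathcal D_\eps,
\]
where $\mathcal D_\eps$ is the contribution of the forests with two cherries. In the same way, for bounded $k$ that may depend on $W$,
\begin{align*}
\E^W[\gamma^\circ N(k)]&=\tfrac12\la F,\bar N^2\ra\bar N(k)+\int_0^T\mathbf P^W\big(m_t\,\Pi_{t,Y_t}(k)\big)\,dt,\\
\E^W[N(k)^2]&=\bar N(k)^2+\int_0^T\mathbf P^W\big(\Pi_{t,Y_t}(k)^2\big)\,dt.
\end{align*}
Also $\E^W\gamma^\circ=\frac12\la F,\bar N^2\ra$ and $\E^WN(k)=\bar N(k)$. The conditional variance of $\gamma^\circ-N(k)-k_0$ is therefore
\[
\int_0^T\mathbf P^W\big((m_t-\Pi_{t,Y_t}(k))^2\big)\,dt+\mathcal D_\eps\ge\mathcal D_\eps,
\]
and so $\dist(\gamma_\eps(u,T),\cA^W)^2\ge\E\mathcal D_\eps$.

All the terms of $\mathcal D_\eps$ are nonnegative. Keep only the connected tree with cherries $\{1,1'\}$ and $\{2,2'\}$, with its first branch time in $[0,T/2]$, with leaf $1$ earlier than $2$, and with leaf $1'$ earlier than $2'$. Let $l$ and $l'$ be the lengths of the edges leading to the two cherries, and let $l_1,l_{1'},l_2,l_{2'}$ be those of the edges ending at the leaves. By the lower bound in Lemma \ref{heat}(i), the spatial integral is at least a constant times the Gaussian density with covariance \eqref{cov}, now with a small $\iota>0$ and the plus sign. At $(u,u)$ this density equals
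\begin{equation}\label{lower}
p_{\iota(\alpha+\alpha')}(0)\;p_{\iota(\omega+\alpha\alpha'/(\alpha+\alpha'))}(u),
\end{equation}
where $\omega=l+l'$, $\alpha=\eps+l_1+l_2$ and $\alpha'=\eps+l_{1'}+l_{2'}$.

If $u=0$, then \eqref{lower} is at least $C^{-1}(\eps+x)^{-d}$, where $x$ is the sum of the six lengths. The two order constraints define a nonempty open cone in $(0,\infty)^6$. Thus
\[
\E\mathcal D_\eps\ge C^{-1}\int_0^{T/2}x^5(\eps+x)^{-d}\,dx,
\]
which diverges for $d\ge6$.

If $u\ne0$, take $l'\in[T/4,3T/8]$ and the other five lengths in $[0,T/8]$. The order constraints hold, and the second factor of \eqref{lower} is bounded below. Integration over the four leaf edges gives $\E\mathcal D_\eps\ge C_u^{-1}\psi_4(\eps)$, which diverges for $d\ge8$. In particular $\|\cR_\eps(u,T)\|_2^2\ge C_u^{-1}\psi_4(\eps)$. For $d\ge8$, \eqref{Ubound} gives $\|\cR_\eps(u,T)-\cL_\eps(u,T)\|_2=o(\psi_4(\eps)^{1/2})$. Hence $\|\cL_\eps(u,T)\|_2\to\infty$. \qed

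\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adler, R. J. and Lewin, M. (1991). An evolution equation for the intersection local times of superprocesses. In \emph{Stochastic Analysis}. London Math. Soc. Lecture Note Ser. \textbf{167} 1--22. Cambridge Univ. Press.

Calais, J. Y. and Yor, M. (1987). Renormalisation et convergence en loi pour certaines int\'egrales multiples associ\'ees au mouvement brownien dans $\R^d$. \emph{S\'eminaire de Probabilit\'es} \textbf{21} 375--403.

Dawson, D. A., Vaillancourt, J. and Wang, H. (2019). Tanaka formula and local time for a class of interacting branching measure-valued diffusions. arXiv:1905.02132.

Dynkin, E. B. (1988). Representation for functionals of superprocesses by multiple stochastic integrals, with applications to self-intersection local times. \emph{Ast\'erisque} \textbf{157--158} 147--171.

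Heuser, A. (2012). Generalized self-intersection local time for a superprocess over a stochastic flow. \emph{Ann. Probab.} \textbf{40} 1483--1534. arXiv:1102.2849.

Jacod, J. (1997). On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es} \textbf{31} 232--246.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Lee, K., Mueller, C. and Xiong, J. (2009). Some properties of superprocesses under a stochastic flow. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45} 477--490. Numbering as in arXiv:math/0606761.

Menozzi, S., Pesce, A. and Zhang, X. (2021). Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations} \textbf{272} 330--369. arXiv:2006.07158.

Mytnik, L. and Villa, J. (2007). Self-intersection local time of $(\alpha,d,\beta)$-superprocess. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{43} 481--507.

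Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

Rosen, J. (1992). Renormalization and limit theorems for self-intersections of superprocesses. \emph{Ann. Probab.} \textbf{20} 1341--1368.

Skoulakis, G. and Adler, R. J. (2001). Superprocesses over a stochastic flow. \emph{Ann. Appl. Probab.} \textbf{11} 488--543.

Xiong, J. (2004). A stochastic log-Laplace equation. \emph{Ann. Probab.} \textbf{32} 2362--2388.

Yor, M. (1985). Renormalisation et convergence en loi pour les temps locaux d'intersection du mouvement brownien dans $\R^3$. \emph{S\'eminaire de Probabilit\'es} \textbf{19} 350--365.

\endgroup
\end{document}
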